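\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\avg}[1]{\left\langle #1 \right\rangle}
\newcommand{\ab}{\bar\alpha}
\newcommand{\vx}{\vec x}
\newcommand{\GeV}{\,\mathrm{GeV}}
\def\order#1{{\cal O}\left(#1\right)}
\def\ratio{{\cal R}}

\title{\textbf{Double logarithms in the hadronisation correction\\
to jet cross-section ratios}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ratio of inclusive anti-$k_t$ jet cross-sections at two radii
receives a hadronisation correction of order $\Lambda/(p_tR)$. We show
that its coefficient contains double logarithms, which come from soft
subjets at the edge of the jet. In the standard dipole model of power
corrections we resum the logarithmic terms $\alpha_s^nL^{2n-1}$ and
$\alpha_s^nL^{2n-2}$, with $L\sim\ln(p_tR/\Lambda)$, in closed form.
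The new contribution opposes the usual loss of momentum and grows
asymptotically with the exponent of the particle multiplicity.
\end{abstract}

\paragraph{Introduction}

This letter concerns the dependence of the inclusive jet spectrum
$\sigma(p_t;R)\equiv d\sigma/dp_t$ on the jet radius, as measured by
\begin{equation}
\ratio(p_t;R_1,R_2)=\frac{\sigma(p_t;R_1)}{\sigma(p_t;R_2)} .
\end{equation}
Soyez \cite{soyez} described this ratio by an $\order{\alpha_s^2}$
perturbative calculation, corrected for hadronisation with the $1/R$
shift of the jet $p_t$ obtained in \cite{dms}.

The perturbative part has since been improved considerably. Logarithms
of $R$ have been resummed \cite{smallR,ddss,fact}, and the ratio is now
known at NNLO+NNLL \cite{nnll,houches}. Hadronisation has not kept pace.
The most recent predictions take it from Monte Carlo correction factors
\cite{houches}, and the analytic shift is still the one due to a single
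soft emission from a bare parton. That shift is independent of $p_t$,
while event generators show a variation by about a factor of two between
$100\GeV$ and $1\,$TeV \cite{ddss}.

The closest related progress is on observables that are linear in soft
momenta. Their power corrections have an anomalous dimension
\cite{hounat,banfi}, whose single logarithms exponentiate
\cite{scaling,chenli}. Jets were mentioned as an application in
\cite{hounat}. Since the anti-$k_t$ algorithm acts on soft radiation like
a rigid cone \cite{antikt}, one would expect the result to carry over to
it unchanged.

Our aim is to show that it does not, and to compute what replaces it. A
soft gluon that is captured at the edge of the jet pulls the axis towards
itself, and so helps the jet to capture the surrounding hadrons. The mean
gain turns out not to depend on the momentum of the gluon. The
hadronisation correction therefore \emph{counts} soft subjets, and
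acquires the double logarithms of a multiplicity. We resum them at
double-logarithmic (DL) and next-to-double-logarithmic (NDL) accuracy. The
result is given in eqs.~(\ref{eq:shift}), (\ref{eq:F}) and
(\ref{eq:final}). Axis recoil is known to enhance the power correction to
the jet broadening by a single logarithm \cite{broad}, but we know of no
earlier account of the double logarithms found here.

\paragraph{Perturbative input}

We work at leading power in $R$ and write $Q=p_tR$. The spectrum
factorises into coefficients for the production of a parton $i=q,g$ and
jet functions \cite{fact,nnll}. If the scale that separates them is set
to $Q$, all logarithms of $R$ are in the former, which we denote by
$\sigma_i(p_t)$, and the jet functions start with $\delta(1-z)$.

The logarithms of interest come from emissions whose momentum fraction is
much smaller than the inverse slope of the spectrum. The spectrum responds
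to these linearly, so only the mean shift $\avg{\delta p_t}_i$ of the jet
is needed. To first order in the power correction,
\begin{equation}\label{eq:K}
K_{\rm hadr}(p_t;R)\equiv\frac{\sigma}{\sigma_{\rm pQCD}}
=1-\frac{1}{\sum_i\sigma_i}\,\frac{\partial}{\partial p_t}
 \sum_i\sigma_i\avg{\delta p_t}_i .
\end{equation}

\paragraph{Non-perturbative corrections}

We adopt the model of hadronisation used in
\cite{dms,hounat,scaling,caola}. Massless particles with transverse
momentum of order $\mu\sim1\GeV$ are emitted from the colour dipoles of
the perturbative event, and take their longitudinal momentum from the ends
of the dipole. A parton $i$ that is isolated at an angular distance $\rho$
is then surrounded by a cloud with mean momentum flow
\begin{equation}\label{eq:cloud}
dp_t=T_i\,\frac{d\rho}{\rho^2}\frac{d\phi}{2\pi},
\qquad T_i=2C_i\,\frac{2M}{\pi}{\cal A}.
\end{equation}
Here $C_q=C_F$, $C_g=C_A$, $M$ is the universal Milan factor \cite{milan}
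and ${\cal A}$ is the non-perturbative moment of the coupling of
\cite{dms,soyez}. Integrating over $\rho>R$ gives the usual loss $T_i/R$.

We need one published result on perturbative radiation in this model.
Consider an observable of the form $\sum k_tf$, summed over soft
particles, where $f$ depends only on their direction and vanishes at large
positive and negative rapidity. Soft gluons up to a scale $Q$ multiply its
power correction by \cite{scaling}
\begin{equation}\label{eq:D}
D(Q)=\exp\left[-\frac{\chi}{2}\int_\mu^Q\frac{dk}{k}\,\ab(k)\right],
\qquad \ab=\frac{2C_A\alpha_s}{\pi},\qquad \chi=4(1-\ln2),
\end{equation}
at single-logarithmic accuracy, and there are no double
logarithms.\footnote{The all-order derivation in \cite{scaling} is at
large $N_c$. The same exponent follows with full colour from the operator
analysis of the energy correlator in \cite{chenli}.}
The momentum outside a rigid cone is such an observable, so a rigid cone
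loses $T_iD(Q)/R$. It remains to find the difference between an anti-$k_t$
jet and that cone.

\paragraph{The edge of the jet}

From now on, momenta are given as fractions $z$ of the $p_t$ of the hard
parton, and positions $\vx$ in the rapidity--azimuth plane are in units of
$R$. The anti-$k_t$ distances are
\[
d_{ab}=\frac{|\vx_a-\vx_b|^2}{\max(z_a,z_b)^2},\qquad
d_{aB}=\frac1{z_a^2}.
\]
Standard ($E$-scheme) recombination conserves $\sum z$ and $\sum z\vx$.

Take a narrow group of soft particles with total momentum $Z\ll1$. Far
from the edge it is wholly in or wholly out, as it would be for a cone.
Near the edge, let $u$ be the coordinate along the outward normal, and let
$u=s$ be the position of the edge when the jet is clustered without the
group. The distances from the hard core to the members of the group are
all close to 1, and so is its beam distance. The clustering therefore has
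two stages.

First, the members of the group merge among themselves until all their
distances exceed 1. This stage does not depend on $s$. In it, a particle
of momentum $z$ collects softer ones within a radius $z$. We call the
resulting objects \emph{subjets} and label them so that $u_1<u_2<\dots$

Second, the core absorbs the subjets in that order, until the next one is
out of reach. Absorbing subjet $a$ moves the axis, and hence the edge,
outwards by $z_a$. For later use we let the edge move by $\lambda z_a$,
with $\lambda\geq1$. With $Z_a=\sum_{c<a}z_c$, subjet $a$ is captured if
and only if $u_c<s+\lambda Z_c$ for all $c\le a$, that is, if
\[
s>s_a\equiv\max_{c\le a}\,(u_c-\lambda Z_c).
\]
A rigid cone instead captures each particle $p$ when $s>u_p$.

The probability of emitting the group is flat in $s$ over its small
extent. The mean jet $p_t$ therefore involves the excess of captured
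momentum, integrated over $s$. Since $\sum_pz_pu_p=\sum_az_au_a$, this is
\begin{equation}\label{eq:G}
G_\lambda\equiv\int ds\,\big[z_{\rm capt}(s)-z_{\rm cone}(s)\big]
=\sum_az_a(u_a-s_a)
=\sum_az_a\min_{c\le a}\,(u_a-u_c+\lambda Z_c),
\end{equation}
for any number of particles. We write $G\equiv G_1$. Three properties
follow from (\ref{eq:G}).

(i) Each minimum lies between $0$ and $\lambda Z_a$, so
$0\le G_\lambda\le\lambda Z^2/2$. The excess is quadratic in soft momenta.
This is why it is invisible in leading-power soft logarithms.

(ii) Suppose the group has two parts $A$ and $B$, separated in $u$ by more
than $\lambda(Z_A+Z_B)$. They do not merge, and each minimum is attained
within the part that contains $a$. Hence
$G_\lambda=G_\lambda(A)+G_\lambda(B)+\lambda Z_AZ_B$. Hadronisation within
each part leaves the last term unchanged, so the mean hadronisation
correction $\delta G_\lambda$ is additive.

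(iii) For a gluon of momentum $z$ at the origin, accompanied by much
softer particles, the first-order term in their momenta is
\begin{equation}\label{eq:h}
G_\lambda\simeq\sum_pz_p\,h(\vx_p),\qquad
h(\vx)=\Theta(|\vx|>z)\times
\begin{cases}\lambda z,&u<0,\\ \min(u,\lambda z),&u>0.\end{cases}
\end{equation}
Particles with $u<0$ help the jet to reach the gluon, and the gluon helps
it to reach those with $u>0$.

Eq.~(\ref{eq:h}) is linear, so we can average it over the cloud
(\ref{eq:cloud}) with the universal Milan factor. Setting $|\vx|=zr$,
\begin{align}
\delta G_\lambda
&=\frac{T_g}{Q}\int\frac{d^2x}{2\pi|\vx|^3}\,h(\vx)
 =\frac{T_g}{2\pi Q}\left[\pi\lambda+\int_{-\pi/2}^{\pi/2}\!d\phi
   \int_1^\infty\frac{dr}{r^2}\min(r\cos\phi,\lambda)\right]
 =\kappa_\lambda\frac{T_g}{Q},\nonumber\\
\kappa_\lambda&=\frac\lambda2+\frac{2-\ln2+\ln\lambda}{\pi}.
\label{eq:kappa}
\end{align}
The $r$ integral is $\cos\phi\,[1+\ln(\lambda/\cos\phi)]$, and
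$\int_0^{\pi/2}d\phi\cos\phi\ln\cos\phi=\ln2-1$. In particular
$\kappa\equiv\kappa_1\simeq0.916$ and $\kappa_2=1+2/\pi$.

The momentum of the gluon has dropped out of (\ref{eq:kappa}). A softer
gluon moves the axis less, but it also holds on to less of its cloud. The
linear approximation requires the momentum outside the subjet,
$T_g/(zQ)$, to be much smaller than $z$. Thus (\ref{eq:kappa}) holds for
$z^2Q\gg\mu$, or
\begin{equation}\label{eq:Y}
y\equiv\ln\frac1z<Y\equiv\frac L2,\qquad L=\ln\frac Q\mu .
\end{equation}
By (i), the contribution of softer gluons falls like $z^2$ and gives no
logarithm.

\paragraph{Double logarithms}

We describe the perturbative radiation by the usual angular-ordered
cascade \cite{basics}. A gluon emits a softer one at a distance
$r=e^{-\eta}$ with probability $\ab(k_t)\,dy\,d\eta$, where
$k_t=Qe^{-y-\eta}$.

A cascade reaches the edge only if its first gluon is emitted from the
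hard parton at $|\vx|\simeq1$. This happens with probability
$(C_i/C_A)\,\ab\,dy\,du$, with no angular logarithm. Let $N(y,\eta)$ be
the mean of $\delta G$, in units of $\kappa T_g/Q$, for a gluon of
momentum $e^{-y}$ that radiates at distances below $e^{-\eta}$. Using
$T_gC_i/C_A=T_i$ and adding the rigid cone, we have
\begin{equation}\label{eq:shift}
\avg{\delta p_t}_i=-\frac{T_i}{R}\,W(Q),\qquad W=D-\kappa F,\qquad
F=\int_0^Ydy\;\ab(Qe^{-y})\,N(y,0).
\end{equation}

At DL accuracy all momenta and angles are strongly ordered. Let gluon $j$
emit gluon $j+1$ at a distance $r_{j+1}$. If $r_{j+1}\ll z_j$, the new
gluon, its descendants and their clouds are merged into $j$ and do not
contribute. If $r_{j+1}\gg z_j$, they form a separate part in the sense of
(ii), outside an azimuthal range of order $z_j/r_{j+1}$.\footnote{The
curvature of the edge only rotates the normal from one part to the next,
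which does not affect (\ref{eq:kappa}).}

If every step in the ancestry of a gluon is of the second kind, nothing
else can absorb that gluon. Indeed, take any harder gluon and let $k$ be
their last common ancestor. The harder gluon has momentum at most $z_k$,
and it lies at a distance of at least $r_{k+1}\gg z_k$. So, by (ii) and
(\ref{eq:kappa}), $N$ counts the gluons with $y<Y$ whose whole ancestry
satisfies $r_{j+1}>z_j$. Emissions outside that ancestry cancel against
virtual corrections.

A chain of $n$ gluons thus has the phase space
\begin{equation}\label{eq:chain}
0<y_1<\dots<y_n<Y,\qquad 0<\eta_2<\dots<\eta_n,\qquad \eta_{j+1}<y_j .
\end{equation}
All its emissions are perturbative, since $y_j+\eta_j<2Y=L$. The largest
variable is $y_n$. The allowed orderings of the other $2n-2$ are ballot
sequences, whose number is the Catalan number $(2n-2)!/[n!\,(n-1)!]$. Each
ordering has volume $Y^{2n-1}/(2n-1)!$. With $\ab\equiv\ab(Q)$ we obtain
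\begin{equation}\label{eq:DL}
F_{\rm DL}=\sum_{n\ge1}\frac{\ab^n\,Y^{2n-1}}{(2n-1)\,n!\,(n-1)!}
=\sqrt{\ab}\,\Phi(X),\qquad
\Phi(X)=\int_0^X\frac{dv}{v}I_1(v),\qquad X=\sqrt{\ab}\,L,
\end{equation}
where $I_k$ is a modified Bessel function.

\paragraph{Next-to-double logarithms}

We organise the NDL terms as is done for subjet multiplicities
\cite{basics,lund}. Apart from the running of the coupling, they come from
regions in which exactly one variable loses its logarithm. A momentum can
be comparable to that of its parent, or lie at an end of the range
$0<y<Y$. An angle can be comparable to the preceding angle, or to the
radius $z_j$ of the parent subjet. By the argument above, the weight of a
chain changes nowhere else. Only the last of these regions needs a new
calculation.

\emph{Running coupling.} To first order,
$\ab(k_t)=\ab\,[1+\ab\beta_0(y+\eta)/(4C_A)]$, with
$\beta_0=(11C_A-2n_f)/3$. A chain is therefore weighted by the sum of its
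$2n-1$ variables. In each ordering that sum has mean $(2n-1)Y/2$, so
\begin{equation}\label{eq:rc}
\delta F=\frac{\ab\beta_0}{8C_A}\,Y^2\,\partial_YF_{\rm DL}
=\ab\,\frac{\beta_0}{16C_A}\,XI_1(X).
\end{equation}

\emph{Hard collinear splitting.} We have
$\int_0^1dz\,(P_{gg}-2C_A/z)=-11C_A/6-n_f/3$ and
$2n_f\int_0^1dz\,P_{qg}=2n_f/3$. A quark contributes $C_F/C_A$ times as
much as a gluon, both through its cloud and through its radiation. Per
unit of $\eta$, $N$ therefore changes by $-B\ab N$, with the familiar
\[
B=\frac{11}{12}+\frac{n_f}{6N_c^3}.
\]

\emph{Ends of the momentum range.} Near $y=Y$, the correction $\delta G$
is a non-perturbative function of $z^2Q$ that falls from $\kappa T_g/Q$ to
zero. At NDL accuracy only its integral over $y$ matters. We \emph{define}
$\mu$ as the scale at which the step function (\ref{eq:Y}) has the same
integral, and normalise $T_i$ at that scale. Near $y_1=0$, the condition
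$\eta_2<y_1$ removes a second logarithm from every chain with $n\ge2$.
This region therefore contributes only an $\order{\alpha_s}$ term without
a logarithm, which we do not compute.

\emph{Comparable angles.} Within the cascade, angular ordering is exact
after azimuthal averaging \cite{basics}, and there is no correction. The
first pair needs a check, because there it is the softer gluon that is
held at the edge. The correlated emission of two gluons with $z_2\ll z_1$
has the angular weight
\[
C_iC_A\,\frac{\vx_1\cdot\vx_2}{\vx_1^{\,2}\,\vx_2^{\,2}\,r^2},
\qquad r=|\vx_1-\vx_2| .
\]
In complex notation $\vx_1\cdot\vx_2/\vx_1^{\,2}={\rm Re}\,(x_2/x_1)$. Its
average over the azimuth of $\vx_1$ around $\vx_2$ is $\Theta(r<|\vx_2|)$.
At $|\vx_2|=1$ the limit $\eta_2>0$ is therefore also exact.

\emph{The rim of a subjet.} Place gluon $j$ at the origin. Let it emit a
much softer gluon at $|\vx|\sim z_j$, with probability
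$\ab\,dy'\,d^2x/(2\pi\vx^{\,2})$. At our accuracy the cascade $K$ of that
gluon is narrow compared with $z_j$. We split $G$ into the linear term
(\ref{eq:h}) and a remainder.

The linear term is an observable to which (\ref{eq:D}) applies, at the
scale $z_j^2Q$. It multiplies the contribution of $j$ itself by
$D(z_j^2Q)\simeq1-\chi\ab\,(Y-y_j)$.

The remainder is of order $Z_K^2$ in general. It is of order $z_jZ_K$ when
one of the subjets of $K$ is within $Z_K$ of a discontinuity of $h$. After
integration over $\vx$ the two are of the same size. There are three
contributions, which we give in units of $\ab\,dy'\,\delta G(K)$.

(a) Let $K$ be away from the discontinuities. Inside the rim,
$|\vx|<z_j$, it is merged into $j$ and there is no remainder. Outside the
rim, with $u<0$ or $u>z_j$, eq.~(\ref{eq:G}) gives $G=z_jZ_K+G(K)$. In the
strip $0<u<z_j$, every subjet of $K$ has $s_a=u_j$, so $G$ is exactly
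linear and the remainder vanishes again. Relative to a sharp cut at
$|\vx|=z_j$, the strip removes
\[
\int_{-\pi/2}^{\pi/2}\frac{d\phi}{2\pi}\,\ln\frac1{\cos\phi}
=\frac{\ln2}{2}.
\]

(b) Let $K$ straddle the line $u=0$, outside the rim. The relevant term of
(\ref{eq:G}) is $z_j(u_j-s_j)$, whose linear approximation is
$z_j\,z_{\rm cone}(u_j)$. Here $z_{\rm capt}$ and $z_{\rm cone}$ refer to
$K$ alone, and $s_j$ is the smallest $s$ for which
$s+z_{\rm capt}(s)\geq u_j$. Compute the area of the region
$s<u_j\le s+z_{\rm capt}(s)$, cut off at large $u_j$, first at fixed $u_j$
and then at fixed $s$. This gives
\[
\int du_j\,\big[u_j-s_j-z_{\rm cone}(u_j)\big]=G(K)-\tfrac12Z_K^2 .
\]
Hadronisation conserves $Z_K$. Integrating along both halves of the line,
we find the contribution
\[
2z_j\int_{z_j}^\infty\frac{dv}{2\pi v^2}=\frac1\pi .
\]
The parts of (a) and (b) beyond a large distance $r$ are
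$\mp z_j/(\pi r)$. They cancel, so that distant parts are additive on
average even when they overlap in $u$.

(c) Let $K$ straddle the rim. Now $j$ plays the role of the core. When it
absorbs a momentum $z'$, it moves by $z'$ towards $K$ and its reach grows
by $z'$. The excess that it absorbs, integrated over the radial position
of $K$, is therefore $G_2(K)$. Each unit of absorbed momentum lowers $G$
by the value of $h$ just outside the rim. That value is $z_j$ for $u<0$
and $z_j\cos\phi$ for $u>0$, with azimuthal mean $z_j(\pi+2)/(2\pi)$. The
radial measure is $dr/z_j$. The DL counting of subjets does not depend on
$\lambda$, so $\delta G_2(K)=(\kappa_2/\kappa)\,\delta G(K)$.

Adding the three contributions, the range of the $\eta$ integral changes
by
\begin{equation}\label{eq:w}
w=-\frac{\ln2}{2}+\frac1\pi-\frac{(\pi+2)^2}{\pi\,(\pi+4-2\ln2)}
\simeq-1.490 .
\end{equation}

\paragraph{Resummation}

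Collecting these results, for $0\le\eta\le y\le Y$ we have
\begin{align}
N(y,\eta)={}&1-\chi\ab\,(Y-y)+w\ab\int_y^Ydy'\,N(y',y)\nonumber\\
&+\int_\eta^yd\eta'\left[\int_y^Ydy'\,\ab(Qe^{-y'-\eta'})\,N(y',\eta')
 -B\ab\,N(y,\eta')\right].\label{eq:N}
\end{align}
The running coupling is accounted for by (\ref{eq:rc}), so we can solve
this equation at fixed $\ab$. Use the variables $\xi=Y-y$ and $t=y-\eta$,
and define $J(\xi,t)=\ab\int_0^\xi d\xi'\,N(\xi',t+\xi-\xi')$. Then
\[
\partial_tN=J-B\ab N,\qquad N(\xi,0)=1-\chi\ab\xi+wJ(\xi,0),\qquad
F=J(Y,0).
\]
Write $N=\int\frac{d\omega}{2\pi i}\,\tilde N(\omega)\,e^{\omega\xi+gt}$.
The function $J$ has the same representation with an extra factor
$\gamma=\ab/(\omega-g)$, because the term from $\xi'=0$ vanishes on
closing the contour to the right. The first equation gives
$g=\gamma-B\ab$, and the second fixes $\tilde N$. Hence
\begin{equation}\label{eq:laplace}
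F=\int\frac{d\omega}{2\pi i}\,e^{\omega Y}
\left(\frac1\omega-\frac{\chi\ab}{\omega^2}\right)\frac{\gamma}{1-w\gamma},
\qquad
\gamma=\frac{\omega+B\ab-\sqrt{(\omega+B\ab)^2-4\ab}}{2}.
\end{equation}
The inverse transform of $\gamma^k$ is
$k\,\ab^{k/2}e^{-B\ab y}I_k(2\sqrt{\ab}\,y)/y$. We expand to first order
in $B$, $w$ and $\chi$, use $(I_1/v)'=I_2/v$ and $I_0'=I_1$, and add
(\ref{eq:rc}). This gives our main result,
\begin{align}
F&=\sqrt{\ab}\,\Phi(X)+\ab\,\Psi(X),\label{eq:F}\\
\Psi&=\frac{\beta_0}{16C_A}XI_1-\frac B2\,(I_0-1)
 +w\left(\frac{2I_1}{X}-1\right)-\frac\chi2\,(X\Phi-I_0+1),\nonumber
\end{align}
where all functions are evaluated at $X=\sqrt{\ab}\,L$. The first term
reproduces the independent counting in (\ref{eq:DL}). The expansion
\[
F=\frac{\ab L}{2}+\ab^2\left[\frac{L^3}{48}
+\left(\frac{\beta_0}{4C_A}+w-B-\chi\right)\frac{L^2}{8}\right]+\dots
\]
agrees with one direct iteration of (\ref{eq:N}).

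At large $X$, $\Phi\simeq e^X/\sqrt{2\pi X^3}$. Moreover, the leading
running-coupling and hard-collinear terms of $\Psi/\Phi$ are
$\beta_0X^2/(16C_A)$ and $-BX/2$. These are the terms obtained by
expanding $\exp\int_\mu^Q\frac{dk}{k}\,(\sqrt{\ab}-B\ab/2)$, which governs
the growth of the mean multiplicity \cite{basics}. The edge term thus
grows with the same exponent as the number of particles in the jet, whereas
$D$ decreases. At weak coupling $W$ changes sign for
$X\simeq\frac12\ln(1/\ab)$, where the NDL term is still a small correction
of relative size $\sqrt{\ab}X^2$.

\paragraph{Predictions for the ratio}

Inserting (\ref{eq:shift}) in (\ref{eq:K}), we obtain
\begin{equation}\label{eq:final}
\ratio=\ratio_{\rm pQCD}\,\frac{K_{\rm hadr}(p_t;R_1)}{K_{\rm hadr}(p_t;R_2)},
\qquad
K_{\rm hadr}=1+\frac{1}{R\sum_i\sigma_i}\,\frac{\partial}{\partial p_t}
\Big[W(p_tR)\sum_iT_i\,\sigma_i\Big],
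\end{equation}
where $\ratio_{\rm pQCD}$ can be taken from \cite{nnll}. The derivative
must also act on $W$, since this produces NDL terms. Setting $W=1$ gives
back the correction of \cite{soyez} to first order in $T_i$, and $W=D$ is
what the scaling of linear observables would predict. The new logarithms
do not cancel in the ratio, because they multiply $1/R_1$ in the numerator
and $1/R_2$ in the denominator.

For $n_f=5$ the first terms are
\begin{equation}
W=1-1.072\,\ab L+\ab^2\left(-0.0191\,L^3+0.339\,L^2\right)+\dots,
\end{equation}
while $D=1-0.614\,\ab L+\dots$ The $L^3$ term overtakes the $L^2$ term
only at $L\simeq18$. The multiplicity-like growth is therefore out of
reach at the LHC, and the NDL terms are essential there.

As an illustration, take $Q=200\GeV$, $\mu=2\GeV$ and $\alpha_s(Q)=0.106$
with one-loop running. Then $D\simeq0.42$, $\sqrt{\ab}\,\Phi\simeq0.56$ and
$\ab\Psi\simeq-0.36$, so that $\kappa F\simeq0.18$. The edge term is of
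the same order as the rigid-cone term and cancels a sizeable part of it.
Given the size of the NDL correction, this number is only indicative.

The effect can be switched off. With winner-take-all recombination
\cite{wta}, absorbing a soft subjet does not move the edge. The excess in
(\ref{eq:G}) becomes $\sum_pz_p(u_p-u_{a(p)})$, where $a(p)$ is the subjet
that contains $p$. The first stage of clustering commutes with a rotation
of the group by $\pi$, under which this excess changes sign. A collinear
cascade and its cloud are invariant under that rotation, so the mean
excess vanishes. Such jets have $W=D$. Comparing $\ratio$ in the two
recombination schemes would therefore isolate $\kappa F$, once their
perturbative difference is accounted for.

\paragraph{Conclusions}

The $1/R$ hadronisation correction to anti-$k_t$ jets is not that of a
rigid cone. Each soft subjet at the edge with momentum fraction above
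$\sqrt{\mu/(p_tR)}$ adds the same mean amount to the jet, and counting
these subjets produces double logarithms. Eqs.~(\ref{eq:shift}),
(\ref{eq:F}) and (\ref{eq:final}) give the resulting correction to the
cross-section ratio. They include all terms $\alpha_s^nL^{2n-1}$ for
$n\ge1$ and $\alpha_s^nL^{2n-2}$ for $n\ge2$.

The derivation assumes the same dipole model, with massless hadrons, as
the earlier calculations; we have not derived that model from QCD. The DL
terms need no parameter beyond the usual one. At NDL accuracy the scale
$\mu$ is a second non-perturbative parameter. We have not computed the
non-logarithmic $\order{\alpha_s}$ term, nor compared with data or event
generators. Both would be needed for a precision prediction.

\end{document}
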